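\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\re}{Re}

\title[Entropy and M\"obius distortion]{Entropy and M\"obius Distortion of Inner Functions: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bampouras and Nicolau showed that, for $0<p<\infty$, the logarithm of the angular derivative of an inner function is in $L^p$ exactly when its accumulated M\"obius distortion is. We give a short proof, with explicit constants, from the Schwarz lemma and Green's formula on a disc. We also show that the two $L^p$ norms are comparable for mappings which fix the origin, answering a question of the same authors.
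\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an analytic mapping of the open unit disc $\D$ into itself. By the Schwarz--Pick lemma, its hyperbolic derivative
\[
D_hf(z)=\frac{(1-|z|^2)|f'(z)|}{1-|f(z)|^2},\quad z\in\D,
\]
is identically $1$ when $f$ is an automorphism of $\D$, and is less than $1$ everywhere otherwise. For a point $\xi$ of the unit circle $\T$, we write $|f'(\xi)|$ for the modulus of the Carath\'eodory angular derivative, with the value $\infty$ when there is no finite angular derivative at $\xi$. The Julia--Carath\'eodory theorem (see \cite[Chapter 4]{shapiro}) gives
\begin{equation}\label{JC}
|f'(\xi)|=\lim_{r\to1}\frac{1-|f(r\xi)|}{1-r}\in(0,\infty],\quad \xi\in\T.
\end{equation}

We equip $\T$ with Lebesgue measure $m$ of total mass one and write $\|g\|_p=(\int_\T|g|^p\,dm)^{1/p}$ for $0<p<\infty$. The mapping $f$ is inner if its radial limits are unimodular almost everywhere. Following \cite{BN}, an inner function is said to have \emph{finite $\mathcal L(p)$-entropy} if $\log|f'|\in L^p(\T)$. For $p=1$ this is the finite entropy condition studied by Craizer \cite{craizer} and Ivrii \cite{ivrii}.

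The \emph{M\"obius distortion} of $f$ is $\mu(f)=1-D_hf$, and the \emph{accumulated M\"obius distortion} is its integral along a radius with respect to hyperbolic length,
\[
A(f)(\xi)=\int_0^1\mu(f)(r\xi)\,\frac{2\,dr}{1-r^2},\quad\xi\in\T.
\]
Gumenyuk, Kourou, Moucha and Roth \cite{GKMR}, and independently Ivrii and Urba\'nski \cite{IU}, showed that $A(f)(\xi)$ and $|f'(\xi)|$ are finite at the same points $\xi$. When $f(0)=0$ one also has $A(f)\le\log|f'|$ on $\T$ (see \cite{GKMR,IU} and \cite[Lemma 3.1]{BN}), but Blaschke products of degree two rule out a uniform pointwise bound in the other direction. Bampouras and Nicolau \cite[Theorem 1.1]{BN} discovered that the two functions nevertheless lie in the same $L^p$ spaces. The aim of this note is a short proof of their theorem, which we state with the constants that our argument gives.

\begin{theo}\label{main}
Let $0<p<\infty$ and let $f:\D\to\D$ be analytic. Then $\log|f'|\in L^p(\T)$ if and only if $A(f)\in L^p(\T)$. In particular, finite $\mathcal L(p)$-entropy of an inner function $f$ is equivalent to $A(f)\in L^p(\T)$. Moreover, if $f(0)=0$, then
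\begin{align}
\|\log|f'|\|_p^p&\le 2\|A(f)\|_p^p+2^p, && 0<p\le1,\label{small}\\
\|\log|f'|\|_p&\le 2p\,\bigl(\|A(f)\|_p+1\bigr), && 1<p<\infty.\label{large}
\end{align}
\end{theo}

As in \cite{BN}, we work with the function
\[
G(f)(z)=\log\frac{1-|f(z)|^2}{1-|z|^2},\quad z\in\D.
\]
It is observed there that Green's formula for $G(f)$ settles the case $p=1$. The other exponents are deduced in \cite{BN} from a good-$\lambda$ inequality, whose proof involves two stopping time constructions, Green's formula on sawtooth regions and the Beardon--Minda estimate for the oscillation of $D_hf$.

We instead apply Green's formula to $(G(f)+2)^p$ on the discs $|z|<R$. The power creates an extra term containing $|\nabla G(f)|^2$. For $p\le1$ this term has the favourable sign. For $p>1$ we use the main observation of this note: when $f(0)=0$, the Schwarz lemma gives
\begin{equation}\label{key}
(1-|z|^2)\,|\nabla G(f)|^2\le4\,\partial_rG(f),
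\end{equation}
where $\partial_r$ is the radial derivative. So the extra term is dominated by an exact derivative along each radius, and it integrates to a harmless power of order $p-1$. The good-$\lambda$ inequality is neither used nor reproved.

Applying Green's formula to a $p$-th power is a classical device, familiar from P.~Stein's proof of the M.~Riesz theorem \cite{stein}. Our two cases are analogous to the concave and convex function inequalities of martingale theory \cite{burkholder,garsia}, although no probability is needed. The formulas for $\Delta G(f)$ and $\nabla G(f)$, and the monotonicity of $G(f)$ along radii up to an additive constant, appear in \cite{BN}. Bounds by $\log|f'|$ for radial integrals of other first order measures of distortion, close in spirit to \eqref{key}, are in \cite[Section 9]{IU}.

At the end of \cite[Section 3]{BN} it is asked whether the additive constants in estimates such as \eqref{small} and \eqref{large} can be dropped. The same method, together with the Schwarz--Pick lemma for $f(z)/z$, shows that they can.

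\begin{theo}\label{homog}
For each $0<p<\infty$ there is a constant $C_p$ such that every analytic $f:\D\to\D$ with $f(0)=0$ satisfies
\[
\|\log|f'|\|_p\le C_p\|A(f)\|_p .
\]
\end{theo}

Section \ref{sec2} contains two elementary lemmas, from which Theorem \ref{main} is derived in Section \ref{sec3}. Theorem \ref{homog} is proved in Section \ref{sec4}, which is not needed for Theorem \ref{main}.

\section{Preliminaries}\label{sec2}

Given an analytic mapping $f:\D\to\D$, we abbreviate
\[
G=G(f),\qquad a(z)=\frac{2\mu(f)(z)}{1-|z|^2},
\]
so that $A(f)(\xi)=\int_0^1a(r\xi)\,dr$. By \eqref{JC},
\begin{equation}\label{limit}
\lim_{r\to1}G(r\xi)=\log|f'(\xi)|,\quad\xi\in\T.
\end{equation}
Indeed, the factor $(1+|f(r\xi)|)/(1+r)$ is at least $1/2$, and it tends to $1$ if $|f'(\xi)|<\infty$. We regard the gradient as the complex number $\nabla=\partial_x+i\partial_y$. Differentiating $\log(1-|f|^2)$ and $\log(1-|z|^2)$, we find
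\begin{equation}\label{deriv}
\Delta G=\frac{4\bigl(1-(D_hf)^2\bigr)}{(1-|z|^2)^2},\qquad
\nabla G=\frac{2(z-w)}{1-|z|^2},\quad\text{where } w=\frac{(1-|z|^2)f\,\overline{f'}}{1-|f|^2}.
\end{equation}

\begin{lm}\label{Gprop}
Let $f:\D\to\D$ be analytic with $f(0)=0$. At every point $z=r\xi$ with $0<r<1$ and $\xi\in\T$, we have

\emph{(a)} $(1-r^2)\Delta G\le4a$;

\emph{(b)} $\partial_rG\ge ra\ge a-2$;

\emph{(c)} $(1-r^2)|\nabla G|^2\le4\,\partial_rG$.
\end{lm}

\begin{proof}
(a) By \eqref{deriv}, $(1-r^2)\Delta G=2(1+D_hf)\,a\le4a$.

(b) The Schwarz lemma gives $|w|=|f|\,D_hf\le r\,D_hf$. Hence
\[
\partial_rG=\re(\overline\xi\,\nabla G)=\frac{2\bigl(r-\re\overline\xi w\bigr)}{1-r^2}\ge\frac{2r(1-D_hf)}{1-r^2}=ra .
\]
Also $a-ra=2\mu(f)/(1+r)\le2$.

(c) Since $|w|\le r$,
\[
|z-w|^2=r^2-2r\re\overline\xi w+|w|^2\le2r\bigl(r-\re\overline\xi w\bigr)=r(1-r^2)\,\partial_rG .
\]
Now multiply by $4/(1-r^2)$ and use \eqref{deriv}.
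\end{proof}

We will use Green's formula in the following form.

\begin{lm}\label{green}
Let $v\in C^2(\D)$, and let $h\ge0$ be a measurable function such that $(1-|z|^2)\Delta v\le2h$ for $0<|z|<1$. Then
\[
\int_\T v(R\xi)\,dm(\xi)\le v(0)+\int_\T\int_0^Rh(r\xi)\,dr\,dm(\xi),\quad0<R<1.
\]
\end{lm}

\begin{proof}
In polar coordinates, Green's formula for the disc $|z|<R$ reads
\begin{equation}\label{greenformula}
\int_\T v(R\xi)\,dm(\xi)=v(0)+\int_\T\int_0^R\Delta v(r\xi)\,r\log\frac Rr\,dr\,dm(\xi).
\end{equation}
It remains to note that $0\le r\log(R/r)\le r\log(1/r)\le(1-r^2)/2$. The last inequality is $t\le\sinh t$ with $t=\log(1/r)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

If $\tau$ is an automorphism of $\D$, then $A(\tau\circ f)=A(f)$, while $G(\tau\circ f)-G(f)=\log|\tau'\circ f|$ is bounded. In view of \eqref{limit}, we may therefore assume that $f(0)=0$. For a rotation both $A(f)$ and $\log|f'|$ vanish, so we may also assume that $a>0$ in $\D$. Put
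\[
u=G+2,\qquad A_r(\xi)=\int_0^ra(s\xi)\,ds .
\]
By Lemma \ref{Gprop}(b), $u$ increases along each radius from the value $u(0)=2$, and
\begin{equation}\label{AleU}
A_r(\xi)\le u(r\xi),\quad 0<r<1,\ \xi\in\T.
\end{equation}
Letting $r\to1$ gives $A(f)\le\log|f'|+2$. Thus $\log|f'|\in L^p(\T)$ implies $A(f)\in L^p(\T)$.

For the converse it suffices to prove \eqref{small} and \eqref{large}. Write $u_R(\xi)=u(R\xi)$. By the chain rule,
\begin{equation}\label{chain}
\Delta(u^p)=pu^{p-1}\Delta G+p(p-1)u^{p-2}|\nabla G|^2 .
\end{equation}

\smallskip
\emph{The case $0<p\le1$.} The last term in \eqref{chain} is not positive. Lemma \ref{Gprop}(a) and \eqref{AleU} give
\[
\frac{1-r^2}{2}\,\Delta(u^p)\le2p\,u^{p-1}a\le2p\,A_r^{p-1}a=2\,\partial_r(A_r^p).
\]
Hence, by Lemma \ref{green},
\[
\int_\T u_R^p\,dm\le2^p+2\int_\T A(f)^p\,dm .
\]

\smallskip
\emph{The case $p>1$.} Parts (a) and (c) of Lemma \ref{Gprop} give
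\[
\frac{1-r^2}{2}\,\Delta(u^p)\le2p\,u^{p-1}a+2p\,\partial_r(u^{p-1}).
\]
Apply Lemma \ref{green}. Since $u\le u_R(\xi)$ on the segment $[0,R\xi]$, we obtain
\begin{align*}
\int_\T u_R^p\,dm&\le2^p+2p\int_\T\bigl(u_R^{p-1}A(f)+u_R^{p-1}-2^{p-1}\bigr)\,dm\\
&\le2p\int_\T u_R^{p-1}\bigl(A(f)+1\bigr)\,dm\le2p\,\|u_R\|_p^{p-1}\,\|A(f)+1\|_p ,
\end{align*}
by H\"older's inequality. As $0<\|u_R\|_p<\infty$, it follows that $\|u_R\|_p\le2p\,(\|A(f)\|_p+1)$.

\smallskip
In both cases $u_R$ increases to $\log|f'|+2$ as $R\to1$, and $\log|f'|\ge0$. Monotone convergence yields \eqref{small} and \eqref{large}. \qed

\begin{rem}
The factor $2p$ in \eqref{large} has the correct order of growth. Consider the example $f(z)=z(z-b)/(1-bz)$, $0<b<1$, from \cite{BN,GKMR}. Write $f=\tau(\sigma(z)^2)$, where $\tau,\sigma$ are automorphisms and $\sigma$ vanishes at the critical point $c\in\D$ of $f$. If $d_h$ denotes the hyperbolic distance, then
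\[
\mu(f)(z)=\frac{(1-|\sigma(z)|)^2}{1+|\sigma(z)|^2}\le4e^{-2d_h(z,c)},
\]
so $A(f)\le4\int_0^\infty e^{-2|t-d_h(0,c)|}\,dt\le4$. On the other hand, $|f'(\xi)|=1+(1-b^2)/|\xi-b|^2$ is at least $1/(4(1-b))$ on the arc $|\xi-1|\le1-b$, whose measure is at least $(1-b)/\pi$. The choice $1-b=e^{-p}/4$ gives $\|\log|f'|\|_p\ge p/(4\pi e)$ for $p\ge1$.
\end{rem}

\section{Removing the additive constant}\label{sec4}

In this section $f:\D\to\D$ is analytic, $f(0)=0$ and $f$ is not a rotation. We need a second gradient estimate, which is useful where $G$ is small.

\begin{lm}\label{smallG}
For $0<|z|<1$ we have $|\nabla G|^2\le(e^G-1)\Delta G$.
\end{lm}

\begin{proof}
The function $g(z)=f(z)/z$ maps $\D$ into $\D$, and
\[
e^G-1=\frac{|z|^2-|f|^2}{1-|z|^2}=|z|^2e^{G(g)} .
\]
By \eqref{deriv} and the Schwarz--Pick lemma applied to $g$, we have $\Delta G(g)\ge0$. Hence, away from the origin,
\[
0\le\Delta\log(e^G-1)=\frac{e^G}{(e^G-1)^2}\Bigl((e^G-1)\Delta G-|\nabla G|^2\Bigr).\qedhere
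\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{homog}]
Rotations satisfy the estimate trivially, and we may assume that $A(f)\in L^p(\T)$. Fix $\varepsilon>0$ and put $v=G+\varepsilon$ and $v_R(\xi)=v(R\xi)$. Identity \eqref{chain} holds with $v$ in place of $u$.

\smallskip
\emph{The case $0<p\le1$.} Let $B_r(\xi)=\int_0^rs\,a(s\xi)\,ds$. Then $0<B_r(\xi)\le rA(f)(\xi)$, and $B_r(\xi)\le v(r\xi)$ by Lemma \ref{Gprop}(b). From \eqref{chain} and Lemma \ref{Gprop}(a) we get, for $0<r<R$,
\[
\Delta(v^p)\,r\log\frac Rr\le\frac{4\log(1/r)}{1-r^2}\,pB_r^{p-1}\,ra\le\Bigl(2+4\log\frac1r\Bigr)\,\partial_r(B_r^p),
\]
where the last step uses $r^2\log(1/r)\le(1-r^2)/2$. By Tonelli's theorem,
\[
\int_0^1\partial_r(B_r^p)\log\frac1r\,dr=\int_0^1B_t^p\,\frac{dt}{t}\le\frac{A(f)^p}{p}.
\]
So \eqref{greenformula} gives $\|v_R\|_p^p\le\varepsilon^p+(2+4/p)\|A(f)\|_p^p$. Letting $\varepsilon\to0$ and $R\to1$, we obtain the theorem with $C_p=(2+4/p)^{1/p}$.

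\smallskip
\emph{The case $p>1$.} We claim that
\[
(1-r^2)|\nabla G|^2\le v\,\bigl(4e^{4p}a+p^{-1}\partial_rv\bigr).
\]
Both terms on the right are nonnegative. Where $v>4p$, the claim follows from Lemma \ref{Gprop}(c). Where $v\le4p$, we have $e^G-1\le e^{4p}v$, and it follows from Lemma \ref{smallG} and Lemma \ref{Gprop}(a). Inserting the claim in \eqref{chain} and using Lemma \ref{Gprop}(a) once more, we find
\[
\frac{1-r^2}{2}\,\Delta(v^p)\le2p^2e^{4p}\,v^{p-1}a+\frac12\,\partial_r(v^p).
\]
Since $v$ increases along radii, Lemma \ref{green} and H\"older's inequality give
\[
\|v_R\|_p^p\le\varepsilon^p+2p^2e^{4p}\,\|v_R\|_p^{p-1}\|A(f)\|_p+\frac12\|v_R\|_p^p .
\]
The last term is finite and can be moved to the left. Dividing by $\|v_R\|_p^{p-1}\ge\varepsilon^{p-1}$, we get $\|v_R\|_p\le2\varepsilon+4p^2e^{4p}\|A(f)\|_p$. Letting $\varepsilon\to0$ and $R\to1$, we obtain the theorem with $C_p=4p^2e^{4p}$.
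\end{proof}

\end{document}
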